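\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vuB}{\mathbf{u}_B}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\,{\rm d}}
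\newcommand{\bS}{\mathbb{S}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Heat conducting gas between moving walls:\\ Time periodic solutions without hard--sphere pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier system in a bounded three--dimensional domain whose walls slide along themselves and carry a time periodic temperature. We prove that a time periodic weak solution exists for any total mass and for data of any size. The equation of state is that of a monatomic gas with radiation, so the pressure grows only like $\varrho^{5/3}$. This removes the hard--sphere pressure from a theorem of Feireisl and Kwon and answers a question they left open.
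\end{abstract}

\tableofcontents

\section{Introduction}

In the Taylor--Couette experiment, a viscous fluid fills the gap between two rotating bodies and is set in motion by friction at their surfaces. Suppose the bodies are unevenly heated and their angular velocities are commensurable. An observer at rest then sees a stationary tangential wall velocity and a time periodic wall temperature, and may ask whether the fluid can move periodically as well.

We consider this question in a bounded domain $\Omega\subset R^3$ of class $C^\infty$, the gap between two spheres being a typical example. The velocity $\vu$ and the absolute temperature $\vt$ satisfy
\begin{equation}\label{bc}
\vu|_{\partial\Omega}=\vuB(x),\quad \vuB\cdot\vc n=0,\qquad
\vt|_{\partial\Omega}=\vtB(t,x),\quad \vtB(t+T,\cdot)=\vtB(t,\cdot),
\end{equation}
where $T>0$. The walls are impermeable, so the total mass $M$ is a free parameter of the problem.

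\subsection{Field equations}

The density $\vr$, the velocity and the temperature obey the \emph{Navier--Stokes--Fourier (NSF) system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\bS+\vr\Grad G,\label{i2}\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\vc q&=\bS:\Grad\vu-p\Div\vu,\label{i3}
\end{align}
with the Newtonian stress and the Fourier heat flux
\begin{equation}\label{i4}
\bS=\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\bI\Big)+\eta(\vt)\Div\vu\,\bI,\qquad
\vc q=-\kappa(\vt)\Grad\vt .
\end{equation}
The pressure $p$, the internal energy $e$ and the entropy $s$ are functions of $(\vr,\vt)$ linked by Gibbs' relation.

\subsection{Time periodic solutions}

For small data, time periodic solutions go back to Valli and Zaj\c aczkowski \cite{VZ}. For large data and walls at rest, weak solutions were constructed in \cite{FMPS} for the isentropic system, in \cite{FMNP,AP} for the NSF system with a Robin type condition for the temperature, and by Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} for the Dirichlet condition. The last result rests on the concept of weak solution from \cite{CF,FNopen}.

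The closest work is that of Feireisl and Kwon \cite{FK}, who solved \eqref{bc}--\eqref{i4} with $\vuB\neq0$ after adding to $p$ the \emph{hard--sphere} component
\begin{equation}\label{HS}
\frac{b\vr}{(\Ov\vr-\vr)^{\alpha}},\qquad b>0,\ \alpha>3 .
\end{equation}
It confines the density to $[0,\Ov\vr)$, and the convective term in the energy balance can then be absorbed by means of Hopf's extension of $\vuB$, as for an incompressible fluid. Hard--sphere laws play the same role in \cite{AF,FK2}. Whether \eqref{HS} can be dropped is raised as an open problem in \cite[Section 5]{FK}, and we know of no later work that settles it.

We show that it can, for the equation of state used in \cite{FGS} for walls at rest. The proof compares the size $E$ of the energy with the dissipation $D$ over one period, and has two halves.
\begin{itemize}
\item \emph{The walls do little work: $D\lesssim E^{15/23}$.} We extend $\vuB$ in a way that depends on the solution, by deleting from the boundary layer those space--time Whitney cylinders on which the dissipation or the pressure is large. On the other cylinders the kinetic energy turns out to be small, although the density is not bounded there. This is Proposition \ref{Ploc}, the main new estimate.
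\item \emph{A large energy dissipates quickly.} Essentially, $E^{2/3}\lesssim D$, up to a small loss in the exponent. This follows from an interaction estimate that limits the concentration of mass.
\end{itemize}
Since $15/23<2/3$, the energy is bounded.

Several ideas are borrowed. Solenoidal boundary layer correctors are due to Hopf (see \cite{Galdi}) and Kato \cite{Kato}. For incompressible fluids, Vasseur and Yang \cite{VY1,VY2} estimated the work of wall friction through a space--time decomposition adapted to the solution. Morrey bounds such as \eqref{morrey} come from the theory of steady compressible flows \cite{FGSt,PS}. The bilinear bound \eqref{bilin} is a viscous variant of the planar case of Serre's compensated integrability \cite{Serre}, averaged over all planes of projection; compare the use of the Radon transform in \cite{PV}. The functional in Section \ref{conc} is modelled on that of Bony \cite{Bony}. The final compactness argument is the one of \cite{Lions,FN,FMNP}.

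Section \ref{m} contains the hypotheses and the main theorem. Approximate solutions are introduced in Section \ref{A}. The local estimate is proved in Section \ref{L} and the uniform bounds in Section \ref{U}. We pass to the limit in Section \ref{lim} and close with some remarks in Section \ref{CR}.

\section{Hypotheses and main result}\label{m}

\subsection{Hypotheses}

As in \cite{FN,FGS}, we set $Z=\vr/\vt^{3/2}$ and assume, with $a>0$,
\begin{equation}\label{m1}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad
e=\frac32\frac{\vt^{\frac52}}{\vr}P(Z)+\frac a\vr\vt^4,\qquad
s=\mathcal S(Z)+\frac{4a}3\frac{\vt^3}{\vr}.
\end{equation}
The function $P\in C^1[0,\infty)$ satisfies
\begin{equation}\label{m2}
P(0)=0,\quad P'>0\ \mbox{on }[0,\infty),\quad 0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\le c,\quad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,
\end{equation}
and
\begin{equation}\label{m3}
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
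\end{equation}
The transport coefficients are $C^1$ functions on $[0,\infty)$ with
\begin{equation}\label{m4}
\begin{gathered}
0<\underline\mu(1+\vt)\le\mu(\vt)\le\Ov\mu(1+\vt),\quad |\mu'(\vt)|\le c,\quad 0\le\eta(\vt)\le\Ov\eta(1+\vt),\\
0<\underline\kappa(1+\vt^\beta)\le\kappa(\vt)\le\Ov\kappa(1+\vt^\beta),\quad \beta>6 .
\end{gathered}
\end{equation}

We write $A\lesssim B$ if $A\le cB$ with $c$ depending only on the data, and $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. As $P(Z)/Z^{5/3}$ decreases and $0<-\mathcal S'(Z)\lesssim1/Z$, we have
\begin{equation}\label{m5}
\vr^{\frac53}+\vt^4\lesssim p\lesssim1+\vr^{\frac53}+\vt^4,\qquad \vr e\approx p,\qquad 0\le\vr s\lesssim1+\vr+\vt^3 .
\end{equation}
Moreover, \eqref{m2} gives $P'(Z)\gtrsim Z^{2/3}$, that is,
\begin{equation}\label{m6}
\partial_\vr p\gtrsim\vr^{2/3}.
\end{equation}

\subsection{Weak solution}

Let $S_T=R/T\mathbb Z$. Unless a domain is indicated, $\iint$ is the integral over $S_T\times\Omega$, and $L^qX$ stands for $L^q(S_T;X(\Omega))$. We regard $\vuB$ as extended to a $C^1$ field on $\Ov\Omega$, and denote the entropy production rate by
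\[
\sigma=\frac1\vt\Big(\bS:\Grad\vu-\frac{\vc q\cdot\Grad\vt}{\vt}\Big).
\]
The following is the definition of \cite{FK}, with the integrability of $\vr$ appropriate to \eqref{m1}.

\begin{Definition}[{\bf Weak solution}]\label{Dws}
A triple $(\vr,\vt,\vu)$ is a \emph{time periodic weak solution} of \eqref{bc}--\eqref{i4} if it has the following properties.
\begin{itemize}
\item {\bf Integrability.} We have $\vr\ge0$ and $\vt>0$ a.e., the conditions \eqref{bc} hold in the sense of traces, and
\begin{gather*}
\vr\in C_{\rm weak}(S_T;L^{5/3}(\Omega)),\qquad \vr\vu\in C_{\rm weak}(S_T;L^{5/4}(\Omega;R^3)),\\
\vr|\vu|^2,\ \vt^4\in L^\infty L^1,\qquad \vu,\ \vt^{\beta/2},\ \log\vt\in L^2W^{1,2}.
\end{gather*}
\item {\bf Equation of continuity.} For all $\varphi\in C^1(S_T\times\Ov\Omega)$,
\begin{equation}\label{w1}
\iint\Big[b(\vr)\partial_t\varphi+b(\vr)\vu\cdot\Grad\varphi+\big(b(\vr)-b'(\vr)\vr\big)\Div\vu\,\varphi\Big]=0,
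\end{equation}
where $b(\vr)=\vr$, or $b\in C^1[0,\infty)$ and $b'$ has compact support.
\item {\bf Momentum balance.} For all $\bfphi\in C^1_c(S_T\times\Omega;R^3)$,
\begin{equation}\label{w2}
\iint\Big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p\bI-\bS):\Grad\bfphi+\vr\Grad G\cdot\bfphi\Big]=0 .
\end{equation}
\item {\bf Entropy inequality.} For all $0\le\varphi\in C^1_c(S_T\times\Omega)$,
\begin{equation}\label{w3}
-\iint\Big[\vr s\,\partial_t\varphi+\Big(\vr s\vu+\frac{\vc q}\vt\Big)\cdot\Grad\varphi\Big]\ge\iint\sigma\varphi .
\end{equation}
\item {\bf Ballistic energy balance.} For all $0\le\psi\in C^1(S_T)$ and all positive $\tvt\in C^1(S_T\times\Ov\Omega)$ with $\tvt|_{\partial\Omega}=\vtB$,
\begin{align}
&-\iint\psi'\Big[\frac12\vr|\vu-\vuB|^2+\vr e-\tvt\vr s\Big]+\iint\psi\tvt\sigma\nonumber\\
&\quad\le\iint\psi\Big[\vr(\vu-\vuB)\cdot\Grad G-\vr s(\partial_t\tvt+\vu\cdot\Grad\tvt)-\frac{\vc q}\vt\cdot\Grad\tvt\Big]\nonumber\\
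&\qquad-\iint\psi\,(\vr\vu\otimes\vu+p\bI-\bS):\Grad\vuB+\frac12\iint\psi\vr\vu\cdot\Grad|\vuB|^2 .\label{w4}
\end{align}
\end{itemize}
\end{Definition}

All fluxes in \eqref{w2} are integrable. By cutting off and mollifying, \eqref{w2} therefore extends to Lipschitz functions $\bfphi$ vanishing on $S_T\times\partial\Omega$.

\subsection{Main result}

\begin{Theorem}[{\bf Time periodic solution}]\label{MT}
Let $\Omega\subset R^3$ be a bounded domain of class $C^\infty$ and let $T>0$. Assume \eqref{m1}--\eqref{m4}, $G\in W^{1,\infty}(\Omega)$, and
\[
\vuB\in C^2(\partial\Omega;R^3),\quad \vuB\cdot\vc n=0,\qquad \vtB\in C^2(S_T\times\partial\Omega),\quad \inf\vtB>0 .
\]
Then for every $M>0$ the problem \eqref{bc}--\eqref{i4} has a time periodic weak solution with
\[
\int_\Omega\vr(t,\cdot)\D x=M\quad\mbox{for all }t\in S_T .
\]
\end{Theorem}

\begin{Remark}
The data and the transport coefficients are those of \cite{FK}, but the pressure \eqref{HS} and the restriction $M<\Ov\vr|\Omega|$ are gone. In the presence of \eqref{HS}, the value $p_\infty=0$ is also allowed in \cite{FK}. Without \eqref{HS} this case is degenerate, since \eqref{m3} then gives $P(Z)\le\frac23Z\mathcal S(Z)$ and the pressure is sublinear in $\vr$. The condition $p_\infty>0$ is assumed in \cite{FGS} even for $\vuB=0$.
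\end{Remark}

Sections \ref{A}--\ref{lim} contain the proof.

\section{Approximate problem}\label{A}

We approximate by hard--sphere gases whose maximal density $n$ tends to infinity:
\[
p_n=p+p^n_{HS},\quad e_n=e+e^n_{HS},\qquad
p^n_{HS}(\vr)=\frac{\vr}{(n-\vr)^4},\quad e^n_{HS}(\vr)=\int_{n/2}^\vr\frac{\D z}{z(n-z)^4}.
\]
The entropy is unchanged. Directly from the formulae,
\begin{equation}\label{a1}
p^n_{HS}+|\vr e^n_{HS}|\lesssim n^{-3}\ \mbox{ if }\vr\le\frac n2,\qquad 0\le\vr e^n_{HS}\le p^n_{HS}\ \mbox{ if }\frac n2\le\vr<n .
\end{equation}

\subsection{Existence of approximate solutions}

We use the main theorem of Feireisl and Kwon \cite[Theorem 2.2]{FK}, together with the integrability established in Section 4 of that paper.

\begin{Proposition}[{\bf Approximate solutions}, \cite{FK}]\label{PFK}
Under the hypotheses of Theorem \ref{MT}, let $n>\max\{1,M/|\Omega|\}$. Then there is a triple $(\vr_n,\vt_n,\vu_n)$ of total mass $M$ that satisfies Definition \ref{Dws} with $p,e$ replaced by $p_n,e_n$. In addition, $\vr_n<n$ a.e.\ and $p_n(\vr_n,\vt_n)\in L^1(S_T\times\Omega)$.
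\end{Proposition}

Until Section \ref{lim} we write $(\vr,\vt,\vu)$ for such a solution. \emph{No implicit constant depends on $n$ or on the solution.} We have to bound the finite quantities
\begin{align*}
D&=1+\|\vu\|^2_{L^2W^{1,2}}+\|\vt^{\beta/2}\|^2_{L^2W^{1,2}}+\|\log\vt\|^2_{L^2W^{1,2}},\\
E&=D+\iint p_n+\operatorname*{ess\,sup}_{t\in S_T}\int_\Omega\big(\vr|\vu|^2+\vr^{5/3}+\vt^4\big)\D x .
\end{align*}

Fix $d\in C^\infty(\Ov\Omega)$ that is positive in $\Omega$ and equals ${\rm dist}[x,\partial\Omega]$ near $\partial\Omega$. Extend $\vuB$ to a $C^2$ field on $\Ov\Omega$ and put
\begin{equation}\label{a2}
\vc z=d\,\vuB\times\Grad d,\qquad \vc U=\curl\vc z .
\end{equation}
Then $\vc z\in C^2(\Ov\Omega)$ and $|\vc z|\lesssim d$. As $\vuB$ is tangential, $\vc U=\vuB$ on $\partial\Omega$. We extend $\vtB(t,\cdot)$ harmonically to $\Omega$. The extension is positive and belongs to $C^1(S_T\times\Ov\Omega)$.

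\subsection{A priori bounds}

The local density of dissipation is measured by
\[
g=|\Grad\vu|^2+|\Grad\vt^3|^2+\frac{|\vu-\vc U|^2+|\vt^3-\vtB^3|^2}{d^2}.
\]
Since $|\Grad\vt^3|\lesssim|\Grad\vt^{\beta/2}|+|\Grad\log\vt|$, Hardy's inequality gives the first of the bounds
\begin{equation}\label{a3}
\iint g\lesssim D,\qquad |\vu|^2+\vt^6\lesssim1+d^2g .
\end{equation}
We have $|\bS|\lesssim(1+\vt)|\Grad\vu|$ and $\|\vt\|_{L^6L^{18}}\lesssim D^{1/6}$. For $0<h\le1$, \eqref{a3} yields $\iint_{\{d<h\}}(1+\vt)^2\lesssim h^{2/3}(h+h^2D)^{1/3}$. Hence
\begin{equation}\label{a4}
\|\bS\|_{L^1L^{9/5}}+\iint\vt^4\lesssim D^{2/3},\qquad \iint_{\{d<h\}}|\bS|\lesssim h^{1/2}D^{2/3}.
\end{equation}

\begin{Lemma}[{\bf Energy bounds}]\label{Len}
If $\vc V\in C^1(S_T\times\Ov\Omega;R^3)$, $\Div\vc V=0$ and $\vc V|_{\partial\Omega}=\vuB$, then
\begin{equation}\label{a5}
D\lesssim\|\vc V\|_{L^\infty}+E^{1/2}+\iint\big(\vr+\vr|\vu|^2+|\bS|\big)|\nabla_{t,x}\vc V| .
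\end{equation}
Furthermore,
\begin{equation}\label{a6}
E\lesssim1+\iint\big(\vr|\vu|^2+p_n\big).
\end{equation}
\end{Lemma}

\begin{proof}
Test \eqref{w1} by $\frac12\psi|\vuB|^2$ and \eqref{w2} by $\psi(\vc V-\vuB)$. This transforms \eqref{w4} into
\begin{align}
&-\iint\psi'\Big[\frac12\vr|\vu|^2-\vr\vu\cdot\vc V+\vr e_n-\tvt\vr s\Big]+\iint\psi\tvt\sigma\nonumber\\
&\quad\le\iint\psi\Big[\vr(\vu-\vc V)\cdot\Grad G-\vr s(\partial_t\tvt+\vu\cdot\Grad\tvt)-\frac{\vc q}\vt\cdot\Grad\tvt\Big]\nonumber\\
&\qquad-\iint\psi\Big[\vr\vu\cdot\partial_t\vc V+(\vr\vu\otimes\vu+p_n\bI-\bS):\Grad\vc V\Big].\label{a7}
\end{align}
The computation is reversible and does not use $\Div\vc V=0$. In particular, \eqref{w4} does not depend on the choice of the extension of $\vuB$.

Take $\tvt=\vtB$. By \eqref{m4} and the inequalities of Korn and Poincar\'e, $D\lesssim1+\iint\vtB\sigma$. Let $\mathcal K'(\vt)=\kappa(\vt)/\vt$. As $\vtB$ is harmonic,
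\[
-\int_\Omega\frac{\vc q}\vt\cdot\Grad\vtB=\int_\Omega\Grad\mathcal K(\vt)\cdot\Grad\vtB=\int_\Omega\Grad\mathcal K(\vtB)\cdot\Grad\vtB,
\]
which is bounded by the data. By \eqref{m5},
\[
\iint(\vr+\vr s)(1+|\vu|)\lesssim E^{1/2}+D^{\frac12+\frac3\beta},\qquad \frac12+\frac3\beta<1 .
\]
The pressure drops out because $\Div\vc V=0$. Thus $\psi=1$ and Young's inequality give \eqref{a5}.

Now let $\vc V=\vc U$, and let $\mathcal E(t)$ be the integral over $\Omega$ of the first bracket in \eqref{a7}. Then $\mathcal E'\le F$ in $\mathcal D'(S_T)$, where
\[
\|F\|_{L^1(S_T)}\lesssim\iint\vr|\vu|^2+E^{2/3}+E^{\frac12+\frac3\beta}.
\]
The same expression bounds $D$, and $\operatorname{ess\,sup}\mathcal E\le T^{-1}\int_{S_T}\mathcal E+\|F\|_{L^1}$. By \eqref{m5} and \eqref{a1}, for a constant $c$,
\[
\int_\Omega\big(\vr|\vu|^2+\vr^{5/3}+\vt^4\big)\lesssim\mathcal E+c\lesssim1+\int_\Omega\big(\vr|\vu|^2+p_n\big).
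\]
Another application of Young's inequality yields \eqref{a6}.
\end{proof}

\begin{Lemma}[{\bf Pressure near the wall}]\label{Lwall}
For every $h>0$,
\begin{equation}\label{a8}
\iint_{\{d<h\}}p_n\lesssim hE+h^{1/2}D^{2/3}.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume that $h$ is so small that $|\Grad d|=1$ on $\{d<h\}$. The field $\bfphi=\min\{d/h,1\}\Grad d$ satisfies $\Grad\bfphi=h^{-1}1_{\{d<h\}}\Grad d\otimes\Grad d+O(1)$. Therefore \eqref{w2} gives
\[
\frac1h\iint_{\{d<h\}}\big(p_n+\vr(\vu\cdot\Grad d)^2\big)\lesssim E+\frac1h\iint_{\{d<h\}}|\bS|,
\]
and we conclude by \eqref{a4}.
\end{proof}

\section{Local estimate of the kinetic energy}\label{L}

This section is independent of the boundary value problem.

\subsection{A weighted inequality}

Let $O\subset R^3$ be a ball and $0<\ep<1$. For $v\in W^{1,2}_0(O)$ and $0\le\vr\in L^1(O)$, extended by zero, put
\[
I_\ep[v](x)=\int_O\frac{|\nabla v(y)|}{|x-y|^{2+\ep/4}}\D y,\qquad
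N_\ep[\vr]=\sup_{y\in R^3}\int_O\frac{\vr(x)}{|x-y|^{1+\ep}}\D x .
\]

\begin{Lemma}\label{Lpot}
Let $r_0>0$. With constants depending on $O$, $\ep$ and $r_0$,
\begin{gather}
|v(x)|+\int_O\frac{|v(x)-v(y)|}{|x-y|^3}\D y\lesssim I_\ep[v](x)\quad\mbox{for a.a.\ }x\in O,\label{l1}\\
\int_O\vr\,I_\ep[v]^2\lesssim N_\ep[\vr]\,\|\nabla v\|_{L^2}^2,\label{l2}\\
N_\ep[\vr]\lesssim\|\vr\|_{L^1}+\sum_{r=2^{-j}r_0,\ j\ge0}r^{-1-\ep}\sup_y\int_{B(y,r)}\vr .\label{l3}
\end{gather}
\end{Lemma}

\begin{proof}
Integrating $\nabla v$ along the rays issuing from $x$, we bound the left--hand side of \eqref{l1} by
\[
\int_O\frac{|\nabla v(y)|}{|x-y|^2}\Big(1+\log\frac{{\rm diam}\,O}{|x-y|}\Big)\D y .
\]
Since $|x-y|^{-3+\ep/2}$ is locally integrable, the Cauchy--Schwarz inequality gives $I_\ep[v]^2(x)\lesssim\int_O|\nabla v(y)|^2|x-y|^{-1-\ep}\D y$, and \eqref{l2} follows. For \eqref{l3}, decompose the integral into dyadic shells.
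\end{proof}

\subsection{Positive tensors with controlled divergence}

\begin{Lemma}\label{Lten}
Let $\bA\in L^1$ and $\bZ\in L^{9/5}$ be symmetric matrix fields on $R^3$, with $\bA$ positive semidefinite. Let $0\le\varpi\in L^1$ and $\vc f\in L^1$. Suppose that all of them vanish outside $B(0,2)$ and that
\[
\Div(\bA+\varpi\bI-\bZ)=\vc f\ \mbox{ in }\mathcal D'(R^3),\qquad \|\bZ\|_{L^{9/5}}+\|\vc f\|_{L^1}\le\Pi .
\]
Then, with absolute constants,
\begin{align}
\int_{B(x,r)}(\tr\bA+\varpi)&\lesssim r\,\Pi&&\mbox{for }x\in R^3,\ r>0,\label{morrey}\\
\iint_{\{|x-y|<r\}}\tr\bA(x)\,\varpi(y)\D x\D y&\lesssim r^{17/9}\,\Pi^2&&\mbox{for }0<r\le1 .\label{bilin}
\end{align}
\end{Lemma}

\begin{proof}
{\bf Step 1.} Put $\bM=\bA+\varpi\bI\ge0$ and test the equation by $\bfphi(y)=(y-x)/\sqrt{r^2+|y-x|^2}$. The matrix $\nabla\bfphi$ is symmetric and positive semidefinite, and $\nabla\bfphi\gtrsim r^{-1}\bI$ on $B(x,r)$. Moreover, $|\bfphi|\le1$, and $|\nabla\bfphi|\lesssim|y-x|^{-1}$ is bounded in $L^{9/4}(B(0,2))$. This proves \eqref{morrey}. In particular, $\|\bM\|_{L^1}\lesssim\Pi$.

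\medskip\noindent
{\bf Step 2.} For symmetric matrices $\bA,\bB$ and a unit vector $\vc e$, let
\[
b_{\vc e}(\bA,\bB)=\epsilon_{ijk}\epsilon_{lmn}\,e_ie_l\,A_{jm}B_{kn},
\]
with summation over repeated indices. In an orthonormal frame whose third vector is $\vc e$, this equals $A_{11}B_{22}+A_{22}B_{11}-2A_{12}B_{12}$. So $b_{\vc e}$ is a symmetric form, it is nonnegative on pairs of positive semidefinite matrices, and $b_{\vc e}(\bA,\bI)=\tr\bA-\bA\vc e\cdot\vc e$. For smooth compactly supported symmetric fields, define the symmetric bilinear form
\[
\cQ(\bA,\bB)=\int_{R^3}\!\int_{R^3}\frac{b_{\vc e}(\bA(x),\bB(y))}{|x-y|^2}\D x\D y,\qquad \vc e=\frac{x-y}{|x-y|}.
\]
Let $\vc e_1,\vc e_2,\vc e_3$ be the standard basis. The fields $\vc W^l(z)=\vc e_l\times z/(2|z|^2)$ belong to $W^{1,1}_{\rm loc}(R^3)$ and satisfy $\curl\vc W^l=z_lz/|z|^4$. Equivalently,
\[
\epsilon_{ijk}\frac{z_iz_l}{|z|^4}=\partial_jW^l_k-\partial_kW^l_j .
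\]
Insert this in $\cQ(\bT,\bT)$ with $z=x-y$, and integrate by parts, in $x_j$ in the first term and in $y_k$ in the second. Each derivative produces a component of $\Div\bT$. As $|\vc W^l(z)|\le1/|z|$, we obtain
\begin{equation}\label{l4}
|\cQ(\bT,\bT)|\lesssim\int_{R^3}\!\int_{R^3}\frac{|\Div\bT(x)|\,|\bT(y)|}{|x-y|}\D x\D y .
\end{equation}

\medskip\noindent
{\bf Step 3.} Fix a nonnegative mollifier that is supported in $B(0,4)$ and positive on $\Ov{B(0,3)}$. Let the subscript $r$ denote convolution with it at scale $r$. The mollified fields are supported in $B(0,6)$. By \eqref{morrey}, $|\bM_r|\lesssim r^{-2}\Pi$ and $\int_{B(x,\ell)}|\bM_r|\lesssim\ell\,\Pi$ for all $\ell>0$. The functions $w_\ell(x)=\ell^{-2}\int_{B(x,\ell)}|\bM_r|$ thus satisfy
\[
\|w_\ell\|_{L^1}\lesssim\ell\,\Pi,\qquad \|w_\ell\|_{L^\infty}\lesssim\min\{\ell^{-1},\ell r^{-2}\}\Pi,\qquad
\|w_\ell\|_{L^{9/4}}\lesssim\min\{\ell^{-1/9},\ell r^{-10/9}\}\Pi .
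\]
Summing over dyadic $\ell\le16$, we get on $B(0,6)$
\[
\big\||x|^{-1}*|\bM_r|\big\|_{L^\infty}\lesssim\Pi\log\frac2r,\qquad
\big\||x|^{-2}*|\bM_r|\big\|_{L^{9/4}}\lesssim\Pi\,r^{-1/9}.
\]
By Young's convolution inequality, the same two norms with $\bZ_r$ in place of $\bM_r$ are $\lesssim\Pi$. Put $\bT=\bM_r-\bZ_r$, so that $\|\Div\bT\|_{L^1}\le\Pi$. Using \eqref{l4} for the first term and H\"older's inequality for the others, we find
\begin{equation}\label{l5}
\cQ(\bM_r,\bM_r)=\cQ(\bT,\bT)+2\cQ(\bM_r,\bZ_r)-\cQ(\bZ_r,\bZ_r)\lesssim r^{-1/9}\Pi^2 .
\end{equation}

On the other hand, positivity gives $\cQ(\bM_r,\bM_r)\ge\cQ(\bA_r,\varpi_r\bI)$. We restrict the latter integral to $|x-y|<r$, where $\varpi_r(y)\gtrsim r^{-3}\int_{B(x,2r)}\varpi$. The spherical mean of $b_{\vc e}(\bA_r(x),\bI)$ is $\frac23\tr\bA_r(x)$, and so
\[
\cQ(\bM_r,\bM_r)\gtrsim r^{-2}\int_{R^3}\tr\bA_r(x)\int_{B(x,2r)}\varpi\D y\D x
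\gtrsim r^{-2}\iint_{\{|x-y|<r\}}\tr\bA(x)\varpi(y)\D x\D y .
\]
Together with \eqref{l5}, this is \eqref{bilin}.
\end{proof}

\subsection{Smallness of the kinetic energy}

Let $Q_R=(-R,R)\times B(0,R)$. In the application, $Q_2$ is a magnified cylinder of size $\delta$ near the wall.

\begin{Proposition}[{\bf Local estimate}]\label{Ploc}
There is $\ep_0>0$, and for every $K\ge1$ there is $\delta_K\in(0,1)$, such that the following holds for $0<\delta\le\delta_K$. Let functions $\vr\ge0$ and $p$, vector fields $\vu$ and $\vc F$, and a symmetric matrix field $\bS$ satisfy
\[
\partial_t\vr+\Div(\vr\vu)=0,\qquad \partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p=\Div\bS+\vr\vc F\qquad\mbox{in }\mathcal D'(Q_2).
\]
Assume that, all norms being taken over $Q_2$,
\begin{gather}
\vr^{5/3}\le K\delta^{2/3}p,\qquad \int_{Q_2}p\le\delta^{-8/15},\qquad \|\vr\|_{L^\infty_tL^{5/3}_x}\le\delta^{-2},\label{l6}\\
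\|\vu\|_{L^2_tW^{1,2}_x}+\|\bS\|_{L^1_tL^{9/5}_x}+\|\vc F\|_{L^\infty}\le K .\label{l7}
\end{gather}
Then
\[
\int_{Q_1}\vr(1+|\vu|^2)\le\delta^{\ep_0}.
\]
\end{Proposition}

\begin{proof}
Put $Y(R)=\int_{Q_R}\vr|\vu|^2$. Here implicit constants may depend on $K$ and on the radii $R,R'$ below, but not on $\delta$. The hypotheses and the embedding $W^{1,2}\subset L^6$ give
\[
\int_{Q_2}\vr\lesssim\delta^{2/25},\qquad Y(2)\lesssim\delta^{-2}.
\]
We shall find an absolute constant $\ep\in(0,1/20]$ such that
\begin{equation}\label{l8}
Y(R)\lesssim\delta^\ep X,\qquad X=1+Y(R'),\qquad\mbox{whenever }1\le R<R'\le2 .
\end{equation}
Applying \eqref{l8} a fixed number $J\ge3/\ep$ of times, with equally spaced radii, we obtain $Y(1)\lesssim\delta^\ep+\delta^{J\ep-2}\lesssim\delta^\ep$. The proposition follows with $\ep_0=\ep/2$.

\medskip\noindent
{\bf Step 1: Averaging in time.} Take $\psi\in C_c^\infty(-R',R')$ with $0\le\psi\le1$ and $\psi=1$ on $[-R,R]$. On $B(0,R')$, define
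\[
\bA=\int\psi\vr\vu\otimes\vu\D t,\quad \Ov p=\int\psi p\D t,\quad \Ov\bS=\int\psi\bS\D t,\quad \vc f=\int(\psi'\vr\vu+\psi\vr\vc F)\D t .
\]
Then $\Div(\bA+\Ov p\,\bI-\Ov\bS)=\vc f$. The norms of $\bA$ and $\vc f$ are $\lesssim X$ in $L^1$, and $\lesssim\delta^{-2}$ in $L^{15/14}$. By interpolation, they are $\lesssim\delta^{-\ep}X$ in $L^q$ for some $q=q(\ep)\in(1,15/14)$.

Let $p_0\lesssim\delta^{-8/15}$ be the mean value of $\Ov p$ over $B(0,R')$. The Ne\v cas inequality yields
\[
\|\Ov p-p_0\|_{L^q}\lesssim\|\Grad\Ov p\|_{W^{-1,q}}\lesssim\delta^{-\ep}X .
\]
Set $\varpi=(\Ov p-p_0)^+$ and $\bZ=\Ov\bS+(\Ov p-p_0)^-\bI$, so that $\Div(\bA+\varpi\bI-\bZ)=\vc f$. Since $0\le(\Ov p-p_0)^-\le p_0$,
\[
\|\bZ\|_{L^{9/5}}\lesssim1+p_0^{4/9}(\delta^{-\ep}X)^{5/9}\lesssim\Pi,\qquad \Pi:=\delta^{-\frac{32}{135}-\ep}X .
\]
Multiply $\bA,\varpi,\bZ$ by a nonnegative cut--off function that equals $1$ on $B(0,\frac{R+R'}2)$. The new right--hand side is $\lesssim\Pi$ in $L^1$, so Lemma \ref{Lten} applies.

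\medskip\noindent
{\bf Step 2: Exceptional balls.} Let $r_0=(R'-R)/8$. For $r=2^{-j}r_0$, $j\ge0$, let $\mathcal B_r$ be the family of balls of radius $r$ centred at the points of a maximal $r$--separated subset of $B(0,R)$. It covers $B(0,R)$, and the doubled balls $2B$ have bounded overlap. Put $A_B=\int_{2B}\tr\bA$ and $\varpi_B=\int_{2B}\varpi$. By Lemma \ref{Lten},
\begin{equation}\label{l9}
A_B+\varpi_B\lesssim r\,\Pi,\qquad \sum_{B\in\mathcal B_r}A_B\varpi_B\lesssim r^{17/9}\Pi^2 .
\end{equation}
We call $B\in\mathcal B_r$ \emph{exceptional} if
\[
\delta^{2/3}A_B\varpi_B>\big(\delta^\ep r^{1+2\ep}X\big)^{8/3}.
\]
By \eqref{l9} and $X\ge1$, the number $\nu_r$ of exceptional balls in $\mathcal B_r$ satisfies
\[
\nu_r\lesssim\omega\,r^{-\alpha},\qquad \omega=\delta^{\frac{26}{135}-\frac{14}3\ep},\qquad \alpha=\frac79+\frac{16}3\ep .
\]
For small $\ep$ we have $\alpha<1$. Being an integer, $\nu_r$ vanishes unless $r\lesssim\omega^{1/\alpha}$. Hence $\sum_rr\nu_r\lesssim\omega^{1/\alpha}$. If $H$ is the union of all exceptional balls, the first bound in \eqref{l9} gives
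\[
\int_{-R}^R\int_H\vr|\vu|^2\lesssim\Pi\,\omega^{1/\alpha}=\delta^{\gamma(\ep)}X,\qquad
\gamma(\ep)=\frac1\alpha\Big(\frac{26}{135}-\frac{14}3\ep\Big)-\frac{32}{135}-\ep .
\]
Now $\gamma(0)=\frac2{189}>0$. We fix $\ep\in(0,1/20]$ so small that $\alpha<1$ and $\gamma(\ep)\ge\ep$. Then
\begin{equation}\label{l10}
\int_{-R}^R\int_H\vr|\vu|^2\lesssim\delta^\ep X .
\end{equation}

\medskip\noindent
{\bf Step 3: The other balls contain little mass at all times.} Let $B\in\mathcal B_r$ be non--exceptional. Choose $\xi\in C_c^\infty(2B)$ with $0\le\xi\le1$, $\xi=1$ on $B$ and $|\Grad\xi|\lesssim1/r$, and put $m(t)=\int\vr\xi\D x$. By H\"older's inequality and \eqref{l6},
\begin{equation}\label{l11}
m^{5/3}\le\Big(\int_{2B}\vr\Big)^{5/3}\lesssim r^2\delta^{2/3}\int_{2B}p .
\end{equation}
The equation of continuity shows that $m$ is absolutely continuous, and
\[
\big|(m^{4/3})'\big|\lesssim\frac1r\Big(\int_{2B}\vr\Big)^{5/6}\Big(\int_{2B}\vr|\vu|^2\Big)^{1/2}
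\lesssim\Big(\delta^{2/3}\int_{2B}p\Big)^{1/2}\Big(\int_{2B}\vr|\vu|^2\Big)^{1/2}.
\]
We have $\int_{-R}^R\int_{2B}p\lesssim\varpi_B+\delta^{-8/15}r^3$ and $A_B\le X$. Consequently,
\[
\operatorname*{osc}_{(-R,R)}m^{4/3}\lesssim\big(\delta^{2/3}A_B\varpi_B\big)^{1/2}+\big(\delta^{2/15}r^3X\big)^{1/2}.
\]
Next, $\varpi_B\lesssim r\Pi\le r\delta^{-8/15}X$, so integration of \eqref{l11} in time gives $\inf_{(-R,R)}m\lesssim(\delta^{2/15}r^3X)^{3/5}$. Altogether,
\begin{equation}\label{l12}
\operatorname*{ess\,sup}_{|t|<R}\int_B\vr\lesssim\delta^\ep r^{1+2\ep}X+\delta^{1/20}r^{9/8}X\lesssim\delta^\ep r^{1+2\ep}X .
\end{equation}

\medskip\noindent
{\bf Step 4: Conclusion.} Let $\tilde\vr$ be the restriction of $\vr$ to $B(0,R)\setminus H$, extended by zero. For any $y$ and $r=2^{-j}r_0$, the set $B(y,r)\cap B(0,R)\setminus H$ is covered by a bounded number of non--exceptional balls of $\mathcal B_r$. The same is true of $B(0,R)\setminus H$ with $r=r_0$. By \eqref{l12} and \eqref{l3},
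\[
N_\ep[\tilde\vr(t,\cdot)]\lesssim\delta^\ep X\quad\mbox{for a.a.\ }|t|<R .
\]
Extend $\vu(t,\cdot)$ from $B(0,2)$ to $W^{1,2}_0(B(0,3))$ by a bounded linear operator. Then \eqref{l1}, \eqref{l2} and \eqref{l7} yield $\int_{Q_R}\tilde\vr|\vu|^2\lesssim\delta^\ep X$. Adding \eqref{l10}, we obtain \eqref{l8}.
\end{proof}

\section{Uniform bounds}\label{U}

We return to the approximate solutions and prove the following.

\begin{Proposition}[{\bf Uniform bounds}]\label{Pun}
There is $n_0$, depending only on the data, such that $E\lesssim1$ for all $n\ge n_0$.
\end{Proposition}

\subsection{Extending the boundary velocity}

Fix a Whitney covering of $S_T\times\Omega$ by cylinders
\[
W_i=\{|t-t_i|<\delta_i,\ |x-x_i|<\delta_i\},\qquad \delta_i=c_0d(x_i),
\]
with $c_0>0$ small. It has the following standard properties. The doubled cylinders $2W_i$ are embedded in $S_T\times\Omega$ and have bounded overlap, and $d\approx\delta_i$ on $2W_i$. Each $W_i$ meets a bounded number of other cylinders, all of comparable size. The number of indices with $h/2<\delta_i\le h$ is $\lesssim h^{-3}$. Finally, there is a partition of unity $\xi_i\in C_c^\infty(W_i)$ with $|\nabla_{t,x}^k\xi_i|\lesssim\delta_i^{-k}$ for $k=0,1,2$.

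Let $K\ge1$ be a parameter, and put
\[
\delta_*=E^{-15/23}.
\]
In this subsection and the next, implicit constants do not depend on $K$. A cylinder $W_i$ is called \emph{large} if $\delta_i>\delta_*$. It is called \emph{good} if
\begin{equation}\label{u1}
\delta_i\le\delta_*,\qquad \int_{2W_i}g\le K\delta_i^2,\qquad \int_{2W_i}p_n\le\delta_i^{3-\frac8{15}} .
\end{equation}
The remaining cylinders are \emph{bad}. A good cylinder is \emph{marginal} if it meets a bad or a large one.

For a bad cylinder, $\delta_i^2\le K^{-1}\int_{2W_i}g+\delta_i^{-7/15}\int_{2W_i}p_n$. We sum over $i$, grouping the cylinders by size. By \eqref{a3} and \eqref{a8},
\begin{equation}\label{u2}
\sum_{\rm bad}\delta_i^2\lesssim\frac DK+\sum_{h=2^{-j}\delta_*,\ j\ge0}h^{-\frac7{15}}\big(hE+h^{\frac12}D^{\frac23}\big)\lesssim\frac DK+E^{15/23}+D^{2/3}.
\end{equation}
The marginal cylinders that meet a large one have $\delta_i\approx\delta_*$, so their number is $\lesssim\delta_*^{-3}$. Since $\delta_*^{-1}=E^{15/23}$,
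\begin{equation}\label{u3}
\sum_{\rm marginal}\delta_i^2\lesssim\frac DK+E^{15/23}+D^{2/3}.
\end{equation}

For $0<h<\delta_*$, let $\chi_h$ be the sum of those $\xi_i$ for which $W_i$ is good or $\delta_i\le h$. With $\vc z$ as in \eqref{a2}, we define
\[
\vc V_h=\curl(\chi_h\vc z).
\]
As $\chi_h=1$ near the boundary, $\vc V_h$ is admissible in Lemma \ref{Len}. From $|\vc z|\lesssim d$ we get
\begin{equation}\label{u4}
|\vc V_h|\lesssim1,\qquad |\nabla_{t,x}\vc V_h|\lesssim1/d .
\end{equation}
Moreover, $\vc V_h=\vc U$ on every good cylinder that is not marginal. Outside the union of the good cylinders and the bad cylinders with $\delta_i\le h$, the field $\vc V_h$ vanishes together with its derivatives.

\subsection{Convective term}

\begin{Lemma}\label{Lup}
We have $D\lesssim E^{15/23}$.
\end{Lemma}

\begin{proof}
Let $W_i$ be good and $\delta=\delta_i$. On $Q_2$, define
\[
(\hat\vr,\hat\vu,\hat\vt,\hat p,\hat\bS,\hat{\vc F})(t,x)=(\delta\vr,\ \vu,\ \vt,\ \delta p_n,\ \delta\bS,\ \delta\Grad G)(t_i+\delta t,\ x_i+\delta x).
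\]
These functions solve the equations of Proposition \ref{Ploc}. By \eqref{m5}, \eqref{u1} and $E\le\delta^{-23/15}$,
\[
\hat\vr^{5/3}\lesssim\delta^{2/3}\hat p,\qquad \int_{Q_2}\hat p\le\delta^{-8/15},\qquad
\|\hat\vr\|_{L^\infty_tL^{5/3}_x}\le\delta^{-4/5}E^{3/5}\le\delta^{-2}.
\]
By \eqref{a3} and \eqref{u1},
\[
\|\hat\vu\|^2_{L^2_tW^{1,2}_x}+\|\hat\vt^3\|^2_{L^2_tW^{1,2}_x}\lesssim K .
\]
As $|\hat\bS|\lesssim(1+\hat\vt)|\Grad\hat\vu|$, it follows as in \eqref{a4} that $\|\hat\bS\|_{L^1_tL^{9/5}_x}\lesssim K^{2/3}$. Thus Proposition \ref{Ploc} applies, with $cK$ in place of $K$, provided
\begin{equation}\label{u5}
\delta_*\le\delta_{cK}.
\end{equation}
Assume \eqref{u5}. In the original variables, every good cylinder then satisfies
\begin{equation}\label{u6}
\int_{W_i}\vr(1+|\vu|^2)\le\delta_i^{3+\ep_0},\qquad \int_{W_i}|\bS|\lesssim K^{2/3}\delta_i^3 .
\end{equation}

We estimate the integral in \eqref{a5} for $\vc V=\vc V_h$, distinguishing three types of cylinders.
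\begin{itemize}
\item The good cylinders that are not marginal contribute $\lesssim\sum_i\delta_i^{3+\ep_0}+\iint|\bS|\lesssim D^{2/3}$.
\item By \eqref{u4} and \eqref{u6}, the marginal ones contribute $\lesssim K^{2/3}\sum_{\rm marginal}\delta_i^2$.
\item On the bad ones, we use $\vr<n$ and \eqref{a3} to get $d^{-1}(\vr+\vr|\vu|^2+|\bS|)\lesssim n(d^{-2}+g)$. Their contribution is
\[
\lesssim n\sum_{{\rm bad},\ \delta_i\le h}\Big(\delta_i^2+\int_{W_i}g\Big).
\]
By \eqref{u2} and \eqref{a3}, this is the tail of a convergent series. It tends to zero as $h\to0$ with $n$ fixed.
\end{itemize}
Letting $h\to0$ and using \eqref{u3}, we arrive at
\[
D\lesssim K^{-1/3}D+K^{2/3}\big(E^{15/23}+D^{2/3}\big).
\]
We fix $K$, depending only on the data, so that the first term is absorbed. This proves the lemma under \eqref{u5}. If \eqref{u5} fails for this $K$, then $D\le E\lesssim1$ and there is nothing to prove.
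\end{proof}

\subsection{Concentration of the density}\label{conc}

From now on, $\vr$ is extended by zero. The velocity is extended by a bounded linear operator to $W^{1,2}_0(O)$, where $O\supset\Ov\Omega$ is a fixed ball. We abbreviate $N=N_{1/150}$ and $I=I_{1/150}$.

\begin{Lemma}\label{Lcon}
We have $\displaystyle\int_{S_T}N[\vr(t,\cdot)]\D t\lesssim E^{\frac13+\frac1{100}}$.
\end{Lemma}

\begin{proof}
Let $f$ be one of the two functions $f_1=d$ and $f_2=\exp(x_1)d$. Both vanish on $\partial\Omega$, and they have no common critical point in $\Ov\Omega$. For $0<r\le1$, put
\[
\Phi(t,x)=\int_\Omega\vr(t,y)\Big[\arctan\frac{f(x)-f(y)}r+\arctan\frac{f(x)+f(y)}r\Big]\D y .
\]
Then $|\Phi|\lesssim1$ and $\Phi|_{\partial\Omega}=0$. Write
\[
k_\pm(x,y)=\frac r{r^2+(f(x)\pm f(y))^2},\qquad J(t,x)=\int_\Omega\vr(t,y)(k_-+k_+)\D y,\qquad w=\vu\cdot\Grad f .
\]
We have $\Grad\Phi=J\Grad f$. By the equation of continuity, $\partial_t\Phi=\int_\Omega(\vr w)(t,y)(k_+-k_-)\D y$. In particular, $\Phi$ is Lipschitz, and $\bfphi=\Phi\Grad f$ is admissible in \eqref{w2}.

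Since $k_\pm$ are symmetric, the inertial terms in which a derivative falls on $\Phi$ have a sign:
\[
\int_\Omega\vr\big(w\,\partial_t\Phi+Jw^2\big)\D x
=\frac12\int_\Omega\!\int_\Omega\vr(x)\vr(y)\Big[k_-\big(w(x)-w(y)\big)^2+k_+\big(w(x)+w(y)\big)^2\Big]\D x\D y\ge0 .
\]
The terms in which $\Phi$ is not differentiated are $\lesssim E$. Therefore
\[
\iint p_nJ|\Grad f|^2\lesssim E+\iint|\bS|\,J|\Grad f|^2 .
\]
Now $0\le J\lesssim1/r$ and $\int_\Omega J|\Grad f|^2=-\int_\Omega\Phi\Delta f\lesssim1$. Thus $J|\Grad f|^2$ is $\lesssim r^{-5/9}$ in $L^\infty L^{9/4}$, and the last integral is $\lesssim r^{-5/9}D^{2/3}$ by \eqref{a4}. Furthermore, $J(t,x)\gtrsim r^{-1}\int_{B(x,2r)}\vr$. Adding the estimates for $f_1$ and $f_2$, we obtain
\begin{equation}\label{u7}
\frac1r\iint\vr^{5/3}(t,x)\Big(\int_{B(x,2r)}\vr(t,y)\D y\Big)\D x\D t\lesssim E+r^{-5/9}D^{2/3}.
\end{equation}

Let $m_r(t)=\sup_y\int_{B(y,r)}\vr(t,\cdot)$. For a ball $B$ of radius $r$, H\"older's inequality gives $(\int_B\vr)^{8/3}\lesssim r^2\int_B\vr^{5/3}\int_B\vr$. So $r^{-3}\int_{S_T}m_r^{8/3}$ is bounded by the right--hand side of \eqref{u7}. Using also $m_r\le M$ and $m_r\lesssim r^{6/5}E^{3/5}$, we conclude that
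\[
\frac1r\int_{S_T}m_r\D t\lesssim\min\Big\{\frac1r,\ \ r^{1/8}E^{3/8}+r^{-1/12}D^{1/4},\ \ r^{1/5}E^{3/5}\Big\}.
\]
For $r\ge E^{-1/3}$, the first entry is at most $E^{1/3}$. For $E^{-3/2}\le r\le E^{-1/3}$, the second is $\lesssim E^{1/3}$, because $D\lesssim E^{2/3}$ by Lemma \ref{Lup}. For $r<E^{-3/2}$ we use the third. By \eqref{l3}, with sums over dyadic $r\le1$,
\[
\int_{S_T}N[\vr]\D t\lesssim E^{\frac13}\sum_{r\ge E^{-3/2}}r^{-\frac1{150}}+E^{\frac35}\sum_{r<E^{-3/2}}r^{\frac15-\frac1{150}}\lesssim E^{\frac13+\frac1{100}} .\qedhere
\]
\end{proof}

Combining Lemmas \ref{Lpot}, \ref{Lup} and \ref{Lcon}, we get
\begin{equation}\label{u8}
\iint\vr|\vu|^2\lesssim\iint\vr|\vu|\,I[\vu]\lesssim E^{1/2}\int_{S_T}N[\vr]^{1/2}\|\vu\|_{W^{1,2}(\Omega)}\D t\lesssim E^{\lambda},
\end{equation}
where
\[
\lambda=\frac12+\frac12\Big(\frac13+\frac1{100}+\frac{15}{23}\Big)<1 .
\]

\subsection{Pressure estimates}

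Let $b\in C^1[0,\infty)$ with $b(0)=0$. As $\vr<n$, identity \eqref{w1} holds for this $b$, and it says that
\[
\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-b'(\vr)\vr\big)\Div\vu\quad\mbox{in }\mathcal D'(S_T\times R^3).
\]
Let $\vc k(x)=x/(4\pi|x|^3)$ and $\vc w=\vc k*b(\vr)$. Then $\Div\vc w=b(\vr)$, and $\dot{\vc w}:=\partial_t\vc w+\vu\cdot\Grad\vc w$ is given by
\begin{equation}\label{u9}
\dot{\vc w}=u_j\,\partial_j\big(\vc k*b(\vr)\big)-\partial_j\big(\vc k*(b(\vr)u_j)\big)+\vc k*\big[(b(\vr)-b'(\vr)\vr)\Div\vu\big].
\end{equation}
For fixed $n$, the functions $\vr$, $\vc w$ and $\Div\vc w$ are bounded, $\Grad\vc w\in L^\infty L^q$ for all finite $q$, and $\partial_t\vc w\in L^2L^2$. By mollification, $\zeta\vc w$ is thus admissible in \eqref{w2} for any $\zeta\in C_c^\infty(\Omega)$. This gives
\begin{equation}\label{u10}
\iint\zeta p_nb(\vr)=\iint\zeta\big(\bS:\Grad\vc w-\vr\vu\cdot\dot{\vc w}\big)
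-\iint\big[(\vr\vu\otimes\vu+p_n\bI-\bS)\Grad\zeta+\zeta\vr\Grad G\big]\cdot\vc w .
\end{equation}

\subsubsection{Integrability of the pressure}

Let $0<h<1$, $L=h^{-6}$ and $n\ge4L$. Choose $0\le\zeta\le1$ with $\zeta=1$ on $\{d\ge h\}$ and $|\Grad\zeta|\lesssim1/h$. Choose $0\le b\le1$ with $b=0$ on $[0,L]$, $b=1$ on $[2L,\infty)$ and $|b'(\vr)\vr|\lesssim1$. The implicit constants below do not depend on $h$.

The support of $b(\vr(t,\cdot))$ has measure at most $M/L$, whence $|\vc w|\lesssim L^{-1/3}=h^2$. The last integral in \eqref{u10} is therefore $\lesssim hE$. By the Calder\'on--Zygmund theorem, $\|\Grad\vc w\|_{L^\infty L^{9/4}}\lesssim1$, so the viscous term is $\lesssim D^{2/3}$.

In the first two terms of \eqref{u9}, the local parts of the singular integrals cancel. Their sum is
\[
\int_\Omega\partial_j\vc k(x-y)\big(u_j(x)-u_j(y)\big)b(\vr(y))\D y .
\]
Hence $|\dot{\vc w}|\lesssim I[\vu]$ by \eqref{l1}, and \eqref{u8} applies. We conclude that
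\[
\iint_{\{d\ge h,\ \vr\ge2L\}}p_n\lesssim hE+E^\lambda .
\]
On $\{\vr<2L\}$ we have $p_n\lesssim L^{5/3}+\vt^4$, by \eqref{m5} and \eqref{a1}. On $\{d<h\}$ we use \eqref{a8}. In view of \eqref{a4}, \eqref{a6} and \eqref{u8},
\[
E\lesssim1+\iint\big(\vr|\vu|^2+p_n\big)\lesssim hE+E^\lambda+h^{-10}.
\]
We fix $h$ small, depending only on the data. As $\lambda<1$, it follows that $E\lesssim1$. Proposition \ref{Pun} is proved.

\subsubsection{Equi--integrability of the pressure}

Now take $b(\vr)=(1+\vr)^{1/30}-1$. By conservation of mass, $b(\vr)$ and $b'(\vr)\vr$ are bounded in $L^\infty L^{30}$. So $\vc w$ is bounded and $\Grad\vc w$ is bounded in $L^\infty L^{30}$. By \eqref{u9} and the Sobolev inequality, $\dot{\vc w}$ is bounded in $L^2L^5$. Since $\vr\vu$ is bounded in $L^\infty L^{5/4}$, identity \eqref{u10} yields $\iint\zeta p_nb(\vr)\le c(\zeta)$ uniformly in $n\ge n_0$. On the other hand, $\iint_{\{d<h\}}p_n\lesssim h^{1/2}$ for $h\le1$, by \eqref{a8}. Restoring the index $n$, we obtain
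\[
\lim_{L\to\infty}\ \sup_{n\ge n_0}\iint_{\{\vr_n>L\}}p_n(\vr_n,\vt_n)=0 .
\]
Recall \eqref{m5}, \eqref{a1}, and that $\vt_n^4$ is bounded in $L^{3/2}(S_T\times\Omega)$. It follows that
\begin{equation}\label{u11}
\begin{gathered}
p(\vr_n,\vt_n)\ \mbox{ and }\ \vr_ne(\vr_n,\vt_n)\ \mbox{ are equi--integrable},\\
p^n_{HS}(\vr_n)\to0,\quad \vr_ne^n_{HS}(\vr_n)\to0\quad\mbox{in }L^1(S_T\times\Omega).
\end{gathered}
\end{equation}

\section{Limit $n\to\infty$}\label{lim}

With Proposition \ref{Pun} and \eqref{u11} available, the limit follows the compactness theory of \cite[Chapter 3]{FN}, adapted to periodic solutions as in \cite{FMNP}. We go through the steps, passing to subsequences as needed. A bar denotes a weak $L^1$ limit.

The fluxes in \eqref{w1} and \eqref{w2} are equi--integrable. The Arzel\`a--Ascoli theorem and the compact embedding $L^{5/4}(\Omega)\subset W^{-1,2}(\Omega)$ thus give
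\begin{equation}\label{c1}
\begin{gathered}
\vu_n\to\vu,\quad \vt_n\to\vt\quad\mbox{weakly in }L^2W^{1,2},\\
\vr_n\to\vr\ \mbox{ in }C_{\rm weak}(S_T;L^{5/3}(\Omega)),\qquad \vr_n\vu_n\to\vr\vu\ \mbox{ in }C_{\rm weak}(S_T;L^{5/4}(\Omega;R^3)),\\
\vr_n\vu_n\otimes\vu_n\to\vr\vu\otimes\vu\quad\mbox{weakly in }L^2L^{30/29}.
\end{gathered}
\end{equation}
The limit has mass $M$ and satisfies \eqref{bc}.

\subsection{Strong convergence of the temperature}

By \eqref{m5}, $\vr_ns_n$ is bounded in $L^\infty L^{4/3}$, where $s_n=s(\vr_n,\vt_n)$. By interpolation, $\vt_n$ is bounded in $L^{\beta+8/3}(S_T\times\Omega)$. Also $|\vc q_n|/\vt_n\lesssim|\Grad\log\vt_n|+\vt_n^{\beta/2}|\Grad\vt_n^{\beta/2}|$. Therefore the space--time vector fields
\[
\big(\vr_ns_n,\ \vr_ns_n\vu_n+\vc q_n/\vt_n\big)
\]
are bounded in some $L^q$ with $q>1$. By \eqref{w3}, their divergences are nonnegative, and hence locally bounded as measures. For bounded Lipschitz $\Theta$, the curls of $(\Theta(\vt_n),0,0,0)$ are bounded in $L^2$. Apply the Div--Curl lemma to this pair, and also with $(b(\vr_n),b(\vr_n)\vu_n)$ as the first field, where $b\in C^1$ and $b'$ has compact support. We get
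\[
\Ov{\vr s\,\Theta(\vt)}=\Ov{\vr s}\ \Ov{\Theta(\vt)},\qquad \Ov{b(\vr)\Theta(\vt)}=\Ov{b(\vr)}\ \Ov{\Theta(\vt)} .
\]
The Young measure of $(\vr_n,\vt_n)$ is carried by $[0,\infty)\times(0,\infty)$, thanks to the bound on $\log\vt_n$. By the second identity, it is a product measure. The function $\vr s$ is strictly increasing in $\vt$, so the first identity with $\Theta=\arctan$ forces the temperature factor to be a Dirac mass. Thus
\begin{equation}\label{c2}
\vt_n\to\vt>0\quad\mbox{a.e.\ in }S_T\times\Omega .
\end{equation}

\subsection{Strong convergence of the density}

Let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth, concave and nondecreasing, $T_1(z)=z$ on $[0,1]$, and $T_1=2$ on $[3,\infty)$. We use two known facts from \cite[Section 3.7.4]{FN}. Both are local in space and time.
\begin{itemize}
\item[(a)] \emph{Effective viscous flux identity.} For renormalized solutions of \eqref{i1} that solve \eqref{i2} and satisfy \eqref{c1}, \eqref{c2} and the above bounds,
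\[
\Ov{p\,T_k(\vr)}-\Ov p\ \Ov{T_k(\vr)}=\Big(\frac43\mu(\vt)+\eta(\vt)\Big)\Big(\Ov{T_k(\vr)\Div\vu}-\Ov{T_k(\vr)}\Div\vu\Big).
\]
It is obtained by testing \eqref{w2} by $\zeta\,\vc k*T_k(\vr_n)$ with $\zeta\in C_c^\infty(S_T\times\Omega)$. The divergence of this field is bounded uniformly in $n$. So \eqref{u11} suffices to treat the pressure, and $p^n_{HS}$ leaves no trace.
\item[(b)] \emph{Renormalization of the limit} \cite[Lemma 3.8]{FN}. Suppose renormalized solutions of \eqref{i1} converge as in \eqref{c1}, and $\sup_k\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^q}<\infty$ for some $q>2$. Then the limit is a renormalized solution. We apply this in $S_T\times O$ to the extended functions, which gives \eqref{w1} up to the boundary.
\end{itemize}

Put
\[
\omega_k=\limsup_{n\to\infty}\|T_k(\vr_n)-T_k(\vr)\|_{L^{16/7}(S_T\times\Omega)} .
\]
By \eqref{m6}, $p-c\vr^{5/3}$ is nondecreasing in $\vr$ for some $c>0$. In view of \eqref{c2}, the left--hand side of (a) is therefore at least $c$ times
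\begin{align*}
\Ov{\vr^{5/3}T_k(\vr)}-\Ov{\vr^{5/3}}\ \Ov{T_k(\vr)}
&=\Ov{(\vr_n^{5/3}-\vr^{5/3})(T_k(\vr_n)-T_k(\vr))}+\big(\Ov{\vr^{5/3}}-\vr^{5/3}\big)\big(T_k(\vr)-\Ov{T_k(\vr)}\big)\\
&\ge\Ov{|T_k(\vr_n)-T_k(\vr)|^{8/3}} .
\end{align*}
Here we used the convexity of $\vr^{5/3}$ and the concavity of $T_k$. Divide (a) by $\frac43\mu+\eta\approx1+\vt$ and integrate. H\"older's inequality with $\vt\in L^6(S_T\times\Omega)$ gives
\begin{equation}\label{c3}
\omega_k^{8/3}\lesssim\iint\Big(\Ov{T_k(\vr)\Div\vu}-\Ov{T_k(\vr)}\Div\vu\Big)\lesssim\omega_k .
\end{equation}
So $\sup_k\omega_k<\infty$, and by (b) the limit satisfies \eqref{w1}.

Next, take $\varphi=1$ and $b(\vr)=\vr\int_1^\vr T_k(z)z^{-2}\D z$ in \eqref{w1}. This $b$ is affine for large $\vr$, and becomes admissible after an approximation near $\vr=0$. As $b'(\vr)\vr-b(\vr)=T_k(\vr)$, we find
\[
\iint T_k(\vr_n)\Div\vu_n=0=\iint T_k(\vr)\Div\vu .
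\]
Consequently, \eqref{c3} turns into
\[
\omega_k^{8/3}\lesssim\iint\big(T_k(\vr)-\Ov{T_k(\vr)}\big)\Div\vu\lesssim\big\|T_k(\vr)-\Ov{T_k(\vr)}\big\|_{L^2}.
\]
The function $T_k(\vr)-\Ov{T_k(\vr)}$ is bounded in $L^{16/7}$ and is $O(k^{-2/3})$ in $L^1$. Hence $\omega_k\to0$ as $k\to\infty$. Since $\vr_n$ is bounded in $L^{5/3}$, we infer that
\begin{equation}\label{c4}
\vr_n\to\vr\quad\mbox{in }L^1(S_T\times\Omega)\mbox{ and a.e.}
\end{equation}

\subsection{Conclusion}

By \eqref{u11}, \eqref{c2} and \eqref{c4}, we have $p_n\to p(\vr,\vt)$ and $\vr_ne_n\to\vr e(\vr,\vt)$ in $L^1$, and $\vr_ns_n\to\vr s(\vr,\vt)$ in $L^2L^{6/5}$. The sequences $\bS_n$, $\vr_ns_n\vu_n$ and $\vc q_n/\vt_n=-\Grad\mathcal K(\vt_n)$ converge weakly in $L^1$ to the corresponding expressions in $(\vr,\vt,\vu)$. The entropy production is a nonnegative quadratic form in $(\Grad\vu_n,\Grad\vt_n)$ whose coefficients converge a.e., so its weighted integrals are lower semicontinuous.

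We can therefore pass to the limit in \eqref{w2}, \eqref{w3} and \eqref{w4}. In the last one we use an extension of $\vuB$ independent of $n$, as the proof of Lemma \ref{Len} permits. The integrability required in Definition \ref{Dws} is inherited from Proposition \ref{Pun}. This completes the proof of Theorem \ref{MT}. \qed

\section{Concluding remarks}\label{CR}

The bound on the approximate densities was used only to justify test functions and limits at fixed $n$. Proposition \ref{Pun} holds for \emph{every} solution as in Proposition \ref{PFK}. The time periodic motions of these hard--sphere gases are therefore bounded uniformly in the maximal density, and all their limit points as $n\to\infty$ solve the problem without hard--sphere pressure.

Like the theorem of \cite{FK}, Theorem \ref{MT} is formulated for bounded domains of $R^3$. The motivating example in \cite{FK} is the gap between two cylinders, periodic in $x_3$. Our uniform bounds carry over to that geometry. Section \ref{L} is local, and the functions $f_1,f_2$ of Section \ref{conc} are periodic in $x_3$. The kernels in Lemma \ref{Lpot} and the kernel $\vc k$ are to be cut off at a fixed small radius, which adds only smoothing terms.

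We have kept the condition $\beta>6$, which is also imposed in \cite{CF,FGS,FK}. General inflow and outflow conditions are not covered either. Impermeability of the walls enters through the conservation of mass and through the bound $|\vc z|\lesssim d$, on which \eqref{u4} depends.

\end{document}
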